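\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
{\Large\bf Stochastic Dilation of Completely Positive Semigroups:\\[2pt]
a Necessary and Sufficient Condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

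\begin{abstract}
A conservative completely positive semigroup on a von Neumann algebra with separable predual has an Evans--Hudson dilation if and only if its dual on the commutant is the minimal solution of a Lindblad equation built on the $L^2$ generator. No trace, symmetry, group action or growth condition is required. As a consequence, the dilation theorem of Goswami and Sinha holds without three of its four additional hypotheses, and the fourth can be weakened to a necessary condition. In the opposite direction, Brownian motion on a star with three or more rays has no Evans--Hudson dilation.
\end{abstract}
{\bf AMS Subject Classification:} 81S25, 46L53

\section{Introduction}
A quantum dynamical semigroup (q.d.s.) with bounded generator is the vacuum expectation of a flow of $*$-homomorphisms in Fock space, called an Evans--Hudson (E-H) dilation \cite{GS1}. For unbounded generators, Goswami and Sinha \cite[Theorem 5.8]{GS2} obtained such a flow for semigroups that are symmetric with respect to a trace and covariant under a Lie group. Besides their standing assumptions {\bf A1}--{\bf A3}, they need four hypotheses {\bf A4}--{\bf A7} on the action. Chapter 8 of \cite{SG} returns to covariant semigroups and dispenses with symmetry for compact groups. Other existence theorems rest on regularity or growth conditions for the structure maps \cite{FaS,GSS,BW}. The paper \cite{DGS} asks when a given completely positive flow is multiplicative, and \cite{Das} concerns unitary dilations on $\B(H)$. The hypotheses in all these works are offered as sufficient conditions.

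Here we give a condition that is necessary and sufficient, and that makes sense for every conservative q.d.s. We call \emph{frame} a choice of noise coefficient on the $L^2$ space, and call it \emph{complete} if the chaos expansion it generates satisfies Parseval's identity. Theorem \ref{main} says that a dilation exists, and can be taken unital, exactly when there is a complete frame. Theorem \ref{qsde} says that the same condition decides whether the E-H equation with given structure maps is solved by a dilation. The structure maps need not leave any algebra invariant. This is the counterpart for flows of the conservativity criterion for operator equations \cite{MoS}.

In the covariant case (Theorem \ref{cov}) the criterion removes {\bf A4}, {\bf A5} and {\bf A7} (or {\bf A7}$'$), and replaces {\bf A6} by a weaker condition that is also necessary. The flow is unital and always takes its values in $\M\ot\B(\Gamma)$. The weight need not be a trace, the semigroup need not be symmetric, and the group need not be Lie. Section 6 gives dilations of free Langevin semigroups, with no use of a group. It also shows that Walsh's Brownian motion has no dilation, although it is symmetric and has structure maps on a core. This is a version for quantum noise of a theorem of Tsirelson \cite{Ts}.

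Several ingredients have precedents. Completeness of a chaos expansion as a test for strong solutions of classical equations is due to Veretennikov and Krylov \cite{VK} and to Le Jan and Raimond \cite{LR}. For a single completely positive map, the duality between tensor dilations and extensions of the dual map \cite{AH} is due to Gohm; see \cite{GoS}. Lemmas \ref{nec} and \ref{suf} carry it to continuous time, using commutant lifting \cite{Ar} in the manner of \cite{MuS} to place the minimal dilation of \cite{BP} in Fock space. The description of cocycles through associated semigroups comes from \cite{LW,AK}.

\section{Preliminaries}
Hilbert spaces are separable and inner products are linear on the right. Let $\M$ be a von Neumann algebra with separable predual and $\varphi$ a normal semifinite faithful weight on it. Put $\n=\{x:\varphi(x^*x)<\infty\}$ and $\m=\operatorname{span}\n^*\n$. Let $\Lambda:\n\to h$ be the GNS map, and regard $\M$ as acting on $h$. An operator and its ampliations are denoted by the same letter.

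A vector $\eta\in h$ is right bounded, written $\eta\in h_b$, if $\Lambda x\mapsto x\eta$ extends to a bounded operator $\rho(\eta)\in\M'$. We use the following standard facts \cite[Chapters VI, VII]{Tak}.
\begin{itemize}
\item $h_b$ is dense, $\rho(a\eta)=a\rho(\eta)$ for $a\in\M'$, and the span $\m'$ of the operators $\rho(\eta)^*\rho(\zeta)$ is an ultraweakly dense $*$-subalgebra of $\M'$.
\item For $a\in\M'$, the formula $\varphi_a(x^*y)=\ip{\Lambda x}{a\Lambda y}$ defines a functional on $\m$. The map $a\mapsto\varphi_a$ is a bijection of $\M'_+$ onto the positive functionals dominated by a multiple of $\varphi$. For $a=\rho(\eta)^*\rho(\zeta)$ we have $\varphi_a=\ip{\eta}{\cdot\,\zeta}$.
\item $\varphi$ is a countable sum of normal positive functionals.
\end{itemize}
A \emph{column} is a bounded operator $y:h\to h\ot H$ commuting with $\M'$. Its entries $y_i$ in an orthonormal basis $(e_i)$ of $H$ lie in $\M$. If $\varphi(y^*y)<\infty$, put $\Lambda y=\sum\Lambda y_i\ot e_i$. Then
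\begin{equation}\label{col}
\rho(\eta)\Lambda y=y\eta,\qquad \ip{\Lambda y}{a\Lambda y}=\varphi_a(y^*y).
\end{equation}
Normal completely bounded maps on $\M$ act entrywise on columns and on $\M\ot\B(H)$. For $X\in\M\ot\B(H)$ and $c,d\in H$, we write $Xd$ for the column $u\mapsto X(u\ot d)$, and $\ip{c}{y}\in\M$ for the component of a column $y$ along $c$.

Given a noise space $k$, let $\Gamma_t$ be the symmetric Fock space over $L^2([0,t],k)$, with vacuum $\Omega$ and exponential vectors $e(f)$. Its $n$-particle part is identified with the $k^{\ot n}$-valued $L^2$ kernels on $\{0<s_1<\dots<s_n<t\}$. The time shift identifies $\Gamma_{s+t}$ with $\Gamma_s\ot\Gamma_t$. Let $\iota_t:h\ot k\to h\ot\Gamma_t$ be the isometry sending $\zeta$ to the constant one-particle kernel $t^{-1/2}\zeta$. For $e_t(c)=e(c1_{[0,t]})$ we have, as $t\to0$,
\begin{equation}\label{exp}
u\ot e_t(c)=u\ot\Omega+\sqrt t\,\iota_t(u\ot c)+O(t)\|u\|,
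\end{equation}
where the last term has at least two particles. For $\Psi\in h\ot\Gamma_t$, let $D_s\Psi\in h\ot\Gamma_s\ot k$ be obtained by setting the last time variable of each kernel equal to $s$. Then $\int_0^t\|D_s\Psi\|^2ds$ is the squared norm of the non-vacuum part of $\Psi$.

Throughout, $T$ is a conservative q.d.s.\ on $\M$, that is, an ultraweakly continuous semigroup of normal unital completely positive (CP) maps. Its generator is $\cL$.

\begin{dfn}
An \emph{E-H dilation} of $T$ is a family of normal $*$-homomorphisms $j_t:\M\to\M\ot\B(\Gamma_t)$, not necessarily unital, such that
\[ j_{s+t}=(j_s\ot{\rm id})\circ j_t,\qquad \ip{\Omega}{j_t(x)\Omega}=T_t(x).\]
\end{dfn}

The maps $T^{c,d}_t(x)=\ip{e_t(c)}{j_t(x)e_t(d)}$ then form semigroups. They are ultraweakly continuous by \eqref{exp}, and we write $\cL^{c,d}$ for their generators. If step functions $f,g$ take the values $c_i,d_i$ on consecutive intervals of lengths $s_1,\dots,s_n$ filling $[0,t]$, then
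\begin{equation}\label{step}
\ip{e(f)}{j_t(x)e(g)}=T^{c_1,d_1}_{s_1}\circ\dots\circ T^{c_n,d_n}_{s_n}(x).
\end{equation}

\section{Assumptions on the semigroup, and frames}
We choose the weight so that the following holds.

\medskip\noindent({\bf H1}) $\varphi\circ T_t\le e^{\kappa t}\varphi$ for some $\kappa\ge0$ and all $t\geq 0$.\medskip

This does not restrict $T$. For any faithful normal state $\omega$, the state $\int_0^\infty e^{-s}\omega\circ T_s\,ds$ satisfies it with $\kappa=1$. If an invariant weight is at hand, one takes $\kappa=0$.

\begin{lem}\label{dual}
(i) $P_t\Lambda x=\Lambda T_t(x)$ defines a $C_0$-semigroup on $h$. Its generator $\cL_2$ satisfies $\cL_2\Lambda x=\Lambda\cL(x)$ whenever $x\in\Dom\cL$ and $x,\cL(x)\in\n$.\\
(ii) $\varphi_{S_t(a)}=\varphi_a\circ T_t$ defines a weakly right continuous semigroup of normal positive maps $S_t$ on $\M'$, with $S_t(1)\le e^{\kappa t}$.\\
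(iii) If $\eta\in h_b$, then $P_t^*\eta\in h_b$ and $S_t(\rho(\eta))=\rho(P_t^*\eta)$.
\end{lem}
\begin{proof}
(i) The Schwarz inequality gives $\|P_t\|^2\le e^{\kappa t}$. The identity $\rho(\eta)P_t\Lambda x=T_t(x)\eta$ gives weak, hence strong, continuity. Applying each $\rho(\eta)$ also verifies $P_t\Lambda x-\Lambda x=\int_0^tP_s\Lambda\cL(x)\,ds$.

(ii) The maps exist by ({\bf H1}). They are normal because $\ip{\Lambda x}{S_t(a)\Lambda x}=\ip{\Lambda z}{a\Lambda z}$ with $z=T_t(x^*x)^{1/2}$. The map $a\mapsto S_t(a)-P_t^*aP_t$ is positive by the Schwarz inequality, and its value at $1$ is at most $e^{\kappa t}-P_t^*P_t$. This gives continuity at $0$, and right continuity follows.

(iii) For $b\in\m$ we have $\varphi_{\rho(\eta)}(b)=\ip{\Lambda(b^*)}{\eta}$. Hence
\[\ip{\Lambda x}{S_t(\rho(\eta))\Lambda y}=\ip{P_t\Lambda(y^*x)}{\eta}=\ip{\Lambda x}{yP_t^*\eta}.\qedhere\]
\end{proof}

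Consider a linear map $R:\Dom\cL_2\to h\ot k$ with
\begin{equation}\label{diss}
\|R\xi\|^2+2\re\ip{\xi}{\cL_2\xi}\le\kappa\|\xi\|^2 .
\end{equation}
It is bounded for the graph norm of $\cL_2$. Its \emph{Lindblad equation}, for a locally bounded, weakly measurable family $X_t\in\B(h)$ and $\xi\in\Dom\cL_2$, is
\begin{equation}\label{lind}
\ip{\xi}{(X_t-X_0)\xi}=\int_0^t\big(\ip{\cL_2\xi}{X_s\xi}+\ip{\xi}{X_s\cL_2\xi}+\ip{R\xi}{X_sR\xi}\big)ds .
\end{equation}
By variation of constants (see \cite{CF}) this is equivalent to
\begin{equation}\label{mild}
\ip{\xi}{X_t\xi}=\ip{P_t\xi}{X_0P_t\xi}+\int_0^t\ip{RP_{t-s}\xi}{X_sRP_{t-s}\xi}\,ds .
\end{equation}

\begin{dfn}
A \emph{frame} for $T$ is a map $R$ satisfying \eqref{diss} such that $X_t=S_t(a)$ solves \eqref{lind} for every $a\in\M'$.
\end{dfn}

Integrating \eqref{diss} along $P$ gives
\begin{equation}\label{en}
\|P_t\xi\|^2+\int_0^te^{\kappa s}\|RP_{t-s}\xi\|^2ds\le e^{\kappa t}\|\xi\|^2 .
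\end{equation}
So $s\mapsto RP_s\xi$ is defined by continuity, as a locally square integrable function, for all $\xi\in h$. Let $W_t\xi$ have vacuum component $P_t\xi$ and $n$-particle kernel
\[ P_{s_1}RP_{s_2-s_1}R\cdots RP_{t-s_n}\xi ,\]
and put
\[ r_n(t,\xi)=\int_{0<s_1<\dots<s_n<t}\|RP_{s_2-s_1}R\cdots RP_{t-s_n}\xi\|^2\,ds .\]

\begin{lem}\label{chaos}
Let $R$ satisfy \eqref{diss}.\\
(i) $W_t:h\to h\ot\Gamma_t$ is bounded, $\|W_t\|^2\le e^{\kappa t}$ and $W_{s+t}=W_sW_t$. For $X\in\B(h)$, the family $W_t^*XW_t$ solves \eqref{lind}.\\
(ii) $W_t\xi=\xi\ot\Omega+\sqrt t\,\iota_tR\xi+o(\sqrt t)$ for $\xi\in\Dom\cL_2$.\\
(iii) If $R$ is a frame, then $a\mapsto S_t(a)-W_t^*aW_t$ is a positive map on $\M'$, and
\[\ip{\xi}{(S_t(1)-W_t^*W_t)\xi}\le e^{\kappa t}r_n(t,\xi)\qquad(n\ge1).\]
\end{lem}
\begin{proof}
(i) We have $D_sW_t\xi=W_sRP_{t-s}\xi$. The norm bound follows from \eqref{en} by induction on the number of particles, and the same identity gives \eqref{mild}. The product rule is read off from the kernels.

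(ii) The vacuum part is $\xi+O(t)$ and the one-particle part is $\sqrt t\,\iota_tR\xi+o(\sqrt t)$. The whole non-vacuum part has squared norm $\int_0^t\|W_sRP_{t-s}\xi\|^2ds\le t\|R\xi\|^2+o(t)$. So what remains is $o(\sqrt t)$.

(iii) Iterate \eqref{mild} $n$ times for $X_t=S_t(a)$ with $a\ge0$. This expresses $\ip{\xi}{S_t(a)\xi}$ as the contribution of fewer than $n$ particles to $\ip{W_t\xi}{aW_t\xi}$, plus a remainder between $0$ and $e^{\kappa t}\|a\|r_n(t,\xi)$.
\end{proof}

The family $W_t^*XW_t$ is the minimal solution of Davies \cite{Dav}.

\begin{dfn}
A frame is \emph{complete} if $W_t^*W_t=S_t(1)$ for all $t$, that is, if $\|W_t\Lambda x\|^2=\varphi(T_t(x^*x))$ for $x\in\n$.
\end{dfn}

By Lemma \ref{chaos}(iii), a complete frame satisfies
\begin{equation}\label{ext}
W_t^*aW_t=S_t(a)\qquad(a\in\M').
\end{equation}
When $\varphi$ is invariant, completeness means that the minimal semigroup on $\B(h)$ is conservative.

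The next assumption connects frames with structure maps. Theorem \ref{main} does not use it.

\medskip\noindent({\bf H2}) $\A_0\subseteq\Dom\cL$ is an ultraweakly dense $*$-subalgebra of $\M$, both $\A_0$ and $\cL(\A_0)$ lie in $\n$, and $\Lambda(\A_0)$ is a core for $\cL_2$.\medskip

For $x,y\in\A_0$ put $\gamma(x,y)=\cL(x^*y)-\cL(x)^*y-x^*\cL(y)$.

\begin{lem}\label{delta}
Assume {\rm({\bf H2})}. Then
\begin{equation}\label{gam}
\varphi(\gamma(x,x))\le\kappa\|\Lambda x\|^2-2\re\ip{\Lambda x}{\cL_2\Lambda x}\qquad(x\in\A_0).
\end{equation}
The relation $R\Lambda x=\Lambda\delta(x)$ is a bijection between frames $R$ and linear maps $\delta$ from $\A_0$ to columns $h\to h\ot k$ with $\delta(x)^*\delta(y)=\gamma(x,y)$.
\end{lem}
\begin{proof}
Put $b_\pm=\frac12|x\pm\cL(x)|^2\in\m$. Then
\begin{equation}\label{int}
T_t(x^*x)-x^*x=\int_0^tT_s\big(b_+-b_-+\gamma(x,x)\big)ds .
\end{equation}
Move the $b_-$ term to the left, apply $\varphi$, divide by $t$ and let $t\to0$. Then ({\bf H1}), Lemma \ref{dual}(ii) and lower semicontinuity of $\varphi$ give \eqref{gam}.

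Given $\delta$, the map $\Lambda x\mapsto\Lambda\delta(x)$ therefore satisfies \eqref{diss}, and it extends uniquely to $\Dom\cL_2$. For $a\in\m'$ the functional $\varphi_a$ is normal. Applying it to \eqref{int} and using \eqref{col} gives \eqref{lind} for $X_t=S_t(a)$ and $\xi=\Lambda x$. The core property extends this to all $\xi$. Kaplansky's density theorem and dominated convergence extend it to all $a\in\M'$.

Given a frame, polarize \eqref{lind} for $X_t=S_t(\rho(\eta)^*\rho(\zeta))$ and differentiate at $0$. This gives $\ip{\rho(\eta)R\Lambda x}{\rho(\zeta)R\Lambda y}=\ip{\eta}{\gamma(x,y)\zeta}$. Thus $\eta\mapsto\rho(\eta)R\Lambda x$ extends to the required column $\delta(x)$.
\end{proof}

\section{Evans--Hudson dilation}
We first extract a frame from a dilation.

\begin{lem}\label{nec}
If $j$ is an E-H dilation of $T$, there is a complete frame such that
\begin{equation}\label{vac}
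j_t(x)(\eta\ot\Omega)=\rho(\eta)W_t\Lambda x\qquad(x\in\n,\ \eta\in h_b).
\end{equation}
\end{lem}
\begin{proof}
The column $y=j_t(x)\Omega$ has $y^*y=T_t(x^*x)$. By \eqref{col}, the formula $V_t\Lambda x=\Lambda(j_t(x)\Omega)$ defines a bounded operator with $V_t^*aV_t=S_t(a)$ for $a\in\M'$. Its vacuum component is $P_t$, and $V_{s+t}=V_sV_t$. By Lemma \ref{chaos}(i), it suffices to find $R$ satisfying \eqref{diss} with $W_t=V_t$.

Put $R_\eps=\eps^{-1/2}\iota_\eps^*V_\eps$. For $\xi\in\Dom\cL_2$,
\[\|R_\eps\xi\|^2\le\eps^{-1}\big(e^{\kappa\eps}\|\xi\|^2-\|P_\eps\xi\|^2\big)\longrightarrow\kappa\|\xi\|^2-2\re\ip{\xi}{\cL_2\xi}.\]
So the $R_{1/m}$ are uniformly bounded for the graph norm, and their pointwise weak limit $R$ along a free ultrafilter satisfies \eqref{diss}.

The average over $[s,s+\eps]$ of the one-particle kernel of $V_t\xi$ is $P_sR_\eps P_{t-s-\eps}\xi$. By Lebesgue's differentiation theorem, that kernel equals $P_sRP_{t-s}\xi$ almost everywhere. Hence $V_t$ and $W_t$ have the same components with at most one particle, for every $t$. By the product rule, their kernels agree on the configurations having at most one point in each interval of a partition of $[0,t]$. Dyadic partitions exhaust almost all configurations, so $V_t=W_t$.
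\end{proof}

\begin{lem}\label{suf}
For every complete frame there is an E-H dilation $j$ satisfying \eqref{vac}.
\end{lem}
\begin{proof}
Let $\cE_t$ be the linear span of the words
\begin{equation}\label{word}
A=a_0W_{s_1}a_1W_{s_2}\cdots W_{s_n}a_n:h\to h\ot\Gamma_t,\qquad a_i\in\M',\quad \textstyle\sum s_i=t,
\end{equation}
and let $H_t$ be the closed span of $\cE_th$. Any two words can be written over a common partition. Repeated use of \eqref{ext} then shows that $A^*B\in\M'$ for $A,B\in\cE_t$. Positive matrices $[A_p^*A_q]$ thus commute with each $x\in\M$, so $\|\sum A_px\xi_p\|\le\|x\|\,\|\sum A_p\xi_p\|$. Define
\[ j_t(x)A\xi=Ax\xi,\qquad j_t(x)=0\ \text{ on }H_t^\perp .\]
Since $\ip{A\xi}{j_t(x)B\zeta}=\ip{\xi}{xA^*B\zeta}$, this is a normal $*$-homomorphism. It commutes with $\M'$ because $\M'\cE_t\subseteq\cE_t$. So it takes its values in $\M\ot\B(\Gamma_t)$.

For $Y\in\M\ot\B(H)$, the operator $j_s(Y)$ is supported on $H_s\ot H$, and
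\begin{equation}\label{lift}
j_s(Y)A=AY\qquad(A\in\cE_s).
\end{equation}
Take $Y=j_t(x)$. Since $\cE_s\cE_t$ spans $\cE_{s+t}$, the operator $j_s(j_t(x))$ is supported on $H_{s+t}$, and it sends $AB\xi$ to $ABx\xi$. It therefore equals $j_{s+t}(x)$.

For the word \eqref{word}, let $A^\circ=a_0P_{s_1}a_1\cdots P_{s_n}a_n$ be its vacuum component. By \eqref{ext} and Lemma \ref{dual}(iii), $A^*\rho(\eta)W_t=\rho(A^{\circ*}\eta)$. Hence, for $x\in\n$,
\[\ip{A\xi}{j_t(x)(\eta\ot\Omega)}=\ip{Ax^*\xi}{\eta\ot\Omega}=\ip{\xi}{xA^{\circ*}\eta}=\ip{A\xi}{\rho(\eta)W_t\Lambda x}.\]
Both sides of \eqref{vac} lie in $H_t$, so they are equal. Their vacuum components give $\ip{\Omega}{j_t(x)\Omega}=T_t(x)$ on $\n$, and then on $\M$ by normality.
\end{proof}

In the next two lemmas $j$ is the dilation just constructed. Since $T_t(1)=1$, we have $h\ot\Omega\subseteq H_t$. Let $E\in\M\ot\B(k)$ be the projection onto the closed span of $\M'R(\Dom\cL_2)$.

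\begin{lem}\label{small}
$j_t(1)\iota_t-\iota_tE\to0$ strongly as $t\to0$.
\end{lem}
\begin{proof}
By Lemma \ref{chaos}(ii), $\iota_taR\xi$ is within $o(1)$ of $t^{-1/2}a(W_t\xi-\xi\ot\Omega)\in H_t$. This settles the range of $E$.

Next let $\Psi=A\xi$ with $A$ as in \eqref{word}. Put $t_i=s_1+\dots+s_i$. For almost all $s\in(t_{i-1},t_i)$,
\[ D_s\Psi=A'RP_{t_i-s}\xi',\]
where $A'=a_0W_{s_1}\cdots a_{i-1}W_{s-t_{i-1}}\in\cE_s$ and $\xi'=a_iP_{s_{i+1}}\cdots P_{s_n}a_n\xi$. By \eqref{lift}, $j_s(E)D_s\Psi=D_s\Psi$ almost everywhere. By continuity this holds for every $\Psi\in H_t$. If $E\zeta=0$, it follows that
\[|\ip{\iota_t\zeta}{\Psi}|=\frac1{\sqrt t}\Big|\int_0^t\ip{j_s(E)(\zeta\ot\Omega)}{D_s\Psi}ds\Big|\le\|\Psi\|\Big(\frac1t\int_0^t\ip{\zeta}{T_s(E)\zeta}ds\Big)^{1/2}.\]
The last factor tends to $0$, and therefore so does $j_t(1)\iota_t\zeta$.
\end{proof}

The dilation $j$ need not be unital. We now add a gauge term on the part of the noise that it leaves unused.

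\begin{lem}\label{gauge}
Let $\pi':\M\to\M\ot\B(k)$ be a normal $*$-homomorphism with $\pi'(1)\le1-E$. There is an E-H dilation $\tilde\jmath_t=j_t+m_t$ of $T$ such that $m_t(x)$ is supported on $H_t^\perp$ and $\iota_t^*m_t(x)\iota_t\to\pi'(x)$ weakly as $t\to0$. It is unital if $\pi'(1)=1-E$.
\end{lem}
\begin{proof}
\emph{Step 1: a CP cocycle.} Let $\tilde T^{c,d}$ be the semigroup obtained from $T^{c,d}$ by adding the bounded normal map $\ip{c}{\pi'(\cdot)d}$ to the generator. It is given by the Dyson series. For $c_1,\dots,c_l\in k$, the matrices $[T_t^{c_p,c_q}]$ and $[\ip{c_p}{\pi'(\cdot)c_q}]$ act entrywise as CP maps on $M_l(\M)$. By the Dyson series, so does $[\tilde T_t^{c_p,c_q}-T_t^{c_p,c_q}]$.

By \eqref{exp} and Lemma \ref{small}, $1\in\Dom\cL^{c,d}$ and $\cL^{c,d}(1)=\ip{c}{Ed}$. With $F=1-E-\pi'(1)\ge0$, this gives
\[ e^{t\ip cd}-\tilde T^{c,d}_t(1)=\int_0^te^{(t-s)\ip cd}\,\tilde T_s^{c,d}(\ip c{Fd})\,ds .\]
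Hence $[\tilde T_t^{c_p,c_q}(1)]\le[e^{t\ip{c_p}{c_q}}]$, with equality if $F=0$.

Define $\ip{e(f)}{\tilde\jmath_t(x)e(g)}$ by \eqref{step}, with $\tilde T$ in place of $T$. For $x\ge0$, induction on the number of intervals shows that this form lies between the form of $j_t(x)$ and $\|x\|$ times the inner product. The lower bound also holds for positive matrices over $\M$. We thus obtain normal CP contractions $\tilde\jmath_t:\M\to\M\ot\B(\Gamma_t)$ that satisfy the cocycle identity, are unital if $F=0$, and for which $m_t=\tilde\jmath_t-j_t$ is CP.

Since $m_t(1)\le1-j_t(1)$, each $m_t(x)$ is supported on $H_t^\perp$. In particular it vanishes on $h\ot\Omega$, so $\tilde\jmath$ has vacuum expectation $T$. By \eqref{exp},
\[(\tilde T_t^{c,d}-T_t^{c,d})(x)=t\ip{c}{\iota_t^*m_t(x)\iota_td}+O(t^{3/2}).\]
The first-order term of the Dyson series now shows that $\pi_t(x):=\iota_t^*m_t(x)\iota_t\to\pi'(x)$ weakly.

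\emph{Step 2: multiplicativity.} Fix $c\in k$. For a column $y$ put
\[ Z_t(y)=\tilde\jmath_t(y)e_t(c),\qquad d_t(y)=\tilde T_t^{c,c}(y^*y)-Z_t(y)^*Z_t(y).\]
Then $Z_t(y)$ is a column and $Z_s\circ Z_t=Z_{s+t}$. Since $j_t$ is multiplicative and orthogonal to $m_t$, we have $d_t(y)=\ip{e_t(c)}{Y_te_t(c)}$ with $Y_t=m_t(y^*y)-m_t(y)^*m_t(y)$. Here $0\le Y_t\le\|y\|^2$, and $Y_t$ vanishes on $h\ot\Omega$. Thus
\[ d_t(y)=t\ip{c}{\iota_t^*Y_t\iota_tc}+O(t^{3/2})\|y\|^2,\qquad 0\le\iota_t^*Y_t\iota_t\le\pi_t(y^*y)-\pi_t(y)^*\pi_t(y).\]
The norm is weakly lower semicontinuous and $\pi'$ is multiplicative, so $\iota_t^*Y_t\iota_t\to0$ weakly. We conclude that $\|d_t(y)\|\le Ct\|y\|^2$ for $t\le1$, and that $t^{-1}d_t(y)\to0$ ultraweakly for each $y$.

Fix $t$, $y$ and a normal state $\omega$. Put $y_s=Z_{t-s}(y)$ and $\psi(s)=\omega(\tilde T_s^{c,c}(y_s^*y_s))$. Then
\[\psi(s)-\psi(s-\eps)=\omega\circ\tilde T^{c,c}_{s-\eps}\big(d_\eps(y_s)\big).\]
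The map $s\mapsto\omega\circ\tilde T_s^{c,c}$ is norm continuous. So $\psi$ is Lipschitz with left derivative zero everywhere, and $\omega(d_t(y))=\psi(t)-\psi(0)=0$.

Thus $d_t=0$ for all $t$ and $c$. Applying this on each interval of a step function $f$, we find that the positive operator $\tilde\jmath_t(x^*x)-\tilde\jmath_t(x)^*\tilde\jmath_t(x)$ vanishes on $h\ot e(f)$. These vectors are total, and polarization finishes the proof.
\end{proof}

\begin{thm}\label{main}
Let $T$ be a conservative q.d.s.\ on a von Neumann algebra with separable predual, and let $\varphi$ be any weight satisfying {\rm({\bf H1})}. The following are equivalent:\\
(a) $T$ has an E-H dilation;\\
(b) $T$ has a unital E-H dilation;\\
(c) $T$ has a complete frame.
\end{thm}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Lemma \ref{nec}. Assume (c), and enlarge $k$ to $k\oplus\ell^2$. Then $1-E$ dominates $1\ot1_{\ell^2}$, which is equivalent to $1$. So there is an isometry $w\in\M\ot\B(k)$ with $ww^*=1-E$. Apply Lemmas \ref{suf} and \ref{gauge} with $\pi'(x)=w(x\ot1)w^*$.
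\end{proof}

Now assume ({\bf H2}). By \emph{structure maps} we mean a normal $*$-homomorphism $\pi:\M\to\M\ot\B(k)$ and a map $\delta$ as in Lemma \ref{delta} such that $\delta(xy)=\delta(x)y+\pi(x)\delta(y)$. The E-H equation has the coefficient matrix
\[\Theta(x)=\begin{pmatrix}\cL(x)&\delta(x^*)^*\\ \delta(x)&\pi(x)-x\ot1\end{pmatrix},\qquad x\in\A_0 .\]
For a dilation the integrands $j_s(\Theta(x))$ are bounded, so the equation can be tested on exponential vectors of step functions. By \eqref{step}, it says exactly that $\A_0\subseteq\Dom\cL^{c,d}$ and
\begin{equation}\label{EH}
\cL^{c,d}(x)=\cL(x)+\ip{c}{\delta(x)}+\ip{d}{\delta(x^*)}^*+\ip{c}{\pi(x)d}\qquad(c,d\in k).
\end{equation}

\begin{thm}\label{qsde}
Assume {\rm({\bf H2})} and let $(\delta,\pi)$ be structure maps. The E-H equation is solved by an E-H dilation of $T$ if and only if the frame determined by $\delta$ is complete. If $\pi$ is unital, the solution can be chosen unital.
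\end{thm}
\begin{proof}
Suppose first that a dilation $j$ and a frame are related by \eqref{vac}, and let $\delta'$ correspond to that frame. Then, for $x\in\A_0$ and $u\in h$,
\begin{equation}\label{first}
(j_t(x)-x)(u\ot\Omega)=\sqrt t\,\iota_t\delta'(x)u+o(\sqrt t).
\end{equation}
For $u\in h_b$ this follows from Lemma \ref{chaos}(ii). It extends to all $u$ because
\[\|(j_t(x)-x)\Omega\|^2=\|T_t(x^*x)-x^*T_t(x)-T_t(x^*)x+x^*x\|=O(t).\]

If $j$ solves the equation, take the complete frame of Lemma \ref{nec}. By \eqref{exp} and \eqref{first}, $\cL^{c,0}(x)=\cL(x)+\ip{c}{\delta'(x)}$. So $\delta=\delta'$, which proves necessity.

Conversely, let the frame of $\delta$ be complete and take $j$ from Lemma \ref{suf}. The range of $E$ is the closed span of $\delta(\A_0)h$. It is invariant under $\pi(\A_0)$, so $E$ commutes with $\pi(\M)$. For $x,y\in\A_0$ we have
\[ j_t(x)(j_t(y)-y)=(j_t(xy)-xy)-(j_t(x)-x)y .\]
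Apply this to $u\ot\Omega$ and use \eqref{first}. The result is $j_t(x)\iota_t\delta(y)u-\iota_t\pi(x)\delta(y)u\to0$. Together with Lemma \ref{small}, this gives $\iota_t^*j_t(x)\iota_t\to\pi(x)E$.

Apply Lemma \ref{gauge} with $\pi'=\pi(\cdot)(1-E)$. The dilation $\tilde\jmath$ still satisfies \eqref{first}, and $\iota_t^*\tilde\jmath_t(x)\iota_t\to\pi(x)$ weakly. Expand both exponential vectors in $\tilde T_t^{c,d}(x)$ by \eqref{exp}. The terms involving the remainder are $O(t^{3/2})$. Hence $t^{-1}(\tilde T_t^{c,d}(x)-x)$ is bounded and converges weakly to the right side of \eqref{EH}. If $\pi(1)=1$, then $\pi'(1)=1-E$ and $\tilde\jmath$ is unital.
\end{proof}

\section{Covariant dilation}
Let a second countable locally compact group $G$ act continuously on $\M$ by $\varphi$-preserving automorphisms $\alpha_g$. Put $u_g\Lambda x=\Lambda\alpha_g(x)$. As in \cite{GS2}, a dilation or a structure map is \emph{covariant} if it intertwines $\alpha_g$ with $\alpha_g\ot{\rm id}$. We assume ({\bf H1}), ({\bf H2}) and the following.

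\medskip\noindent({\bf H3}) $\alpha$ commutes with $T$ and leaves $\A_0$ invariant.

\noindent({\bf H4}) There are $f_m\in L^1(G)$ with $u(f_m)\to1$ strongly and $u(f_m)h\subseteq\Dom\cL_2$.\medskip

Write $T_t=V_t^*\theta_t(\cdot)V_t$ in Stinespring form. Then $\gamma$ is the limit, as $t\to0$, of the Gram kernels of $t^{-1/2}(\theta_t(x)V_t-V_tx)$, so it is positive definite. Let $\K$ be the Hausdorff completion of $\A_0\ot_{\rm alg}h$ for
\[\ip{x\ot\xi}{y\ot\zeta}=\ip{\xi}{\gamma(x,y)\zeta}.\]
It carries a normal representation $a(x\ot\xi)=x\ot a\xi$ of $\M'$ and a unitary representation $v_g=\alpha_g\ot u_g$ of $G$. Since $\|x\ot\eta\|^2\le\|\rho(\eta)\|^2\varphi(\gamma(x,x))$, the estimate \eqref{gam} shows that $\K$ is separable and that $v$ is strongly continuous. The same Stinespring approximation shows that
\[\pi_0(z)(x\ot\xi)=zx\ot\xi-z\ot x\xi\]
defines a contractive $*$-representation of $\A_0$ commuting with $\M'$. The condition that replaces {\bf A6} is:

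\medskip\noindent({\bf H5}) There is an isometry $\Sigma:\K\to h\ot\ell^2$ intertwining the actions of $\M'$, with $\Sigma v_g=(u_g\ot1)\Sigma$.\medskip

We recall the setting of \cite{GS2}. There $\M$ is the weak closure of a separable $C^*$-algebra $\A$, the weight is a trace $\tau$, the group is Lie, and $T$ is $\tau$-symmetric. Assumption {\bf A1} is covariance. Assumptions {\bf A2} and {\bf A3} say that the smooth elements $\A_\infty$ and the smooth vectors $h_\infty$ lie in the domains of $\cL$ and $\cL_2$. Assumptions {\bf A4} and {\bf A5} ask for density of the elements and vectors whose derivatives grow at most geometrically. Assumption {\bf A6} says that $\M\rtimes G$ is canonically isomorphic to $(\M\cup u(G))''$. Finally, {\bf A7} says that $\tau$ is finite and all smooth elements of $\M$ lie in $\A$, while {\bf A7}$'$ requires $(\M\cup u(G))''$ to be a type I factor.

\begin{lem}\label{compare}
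In the setting of \cite{GS2}, {\bf A1}--{\bf A3} imply {\rm({\bf H1})--({\bf H4})} with $\A_0=\A_\infty\cap h_\infty$, and $\pi_0$ extends to a unital normal representation of $\M$. If {\bf A6} also holds, then so does {\rm({\bf H5})}.
\end{lem}
\begin{proof}
The trace is invariant by symmetry, and ({\bf H2}), ({\bf H3}) follow from \cite[Proposition 2.2, Lemma 3.1]{GS2}. For ({\bf H4}), take an approximate identity in $C_c^\infty(G)$.

Normality of $\pi_0$ is in \cite[Theorem 3.2]{GS2}. We give the argument, since we also need unitality. Fix an isometry $V:\K\to h\ot\ell^2$ intertwining $\M'$. Through $V$, the map $\xi\mapsto x\ot\xi$ is a column; let $\zeta_x\in\K$ be its image under $\Lambda$. Symmetry and the identity $\tau(\cL(xy))=0$ give
\begin{align*}
\ip{\zeta_x}{\pi_0(z)\zeta_x}&=\tau\big(\cL(x^*zx)-x^*\cL(zx)-\cL(x^*z)x+x^*\cL(z)x\big)\\
&=\tau(z\gamma(x^*,x^*)).
\end{align*}
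This is a normal functional of $z$, of norm $\tau(\gamma(x^*,x^*))=\tau(\gamma(x,x))=\|\zeta_x\|^2$. The $\zeta_x$ generate $\K$ under $\M'$, which commutes with $\pi_0$. So $\pi_0$ has a unital normal extension.

Assume {\bf A6}, and let $\lambda$ be the left regular representation. Modular conjugation gives the same property for $\M'$ \cite[Lemma 5.1]{GS2}. So the covariant representations $(a,u_g)$ and $(a\ot1,u_g\ot\lambda_g)$ of $\M'$ have unitarily equivalent countable multiples. Let $U:h\ot\ell^2\to h\ot L^2(G)\ot\ell^2$ implement the equivalence. Its entries lie in $\M$, and $\alpha_g(U)=\lambda_g^*U$. Since $v_g\pi_0(x)v_g^*=\pi_0(\alpha_g(x))$, the unitary
\[\pi_0(U):\K\ot\ell^2\to\K\ot L^2(G)\ot\ell^2\]
commutes with $\M'$ and intertwines $v_g$ with $v_g\ot\lambda_g$.

Next, $(\tilde V\zeta)(g)=u_gVv_g^*\zeta(g)$ defines an isometry of $L^2(G,\K)$ into $L^2(G,h\ot\ell^2)$. It commutes with $\M'$ and intertwines $v\ot\lambda$ with $u\ot\lambda$. Identify $\ell^2\ot\ell^2$ with $\ell^2$, and let $\Sigma$ be the restriction of $U^*\tilde V\pi_0(U)$ to one copy of $\K$.
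\end{proof}

\begin{thm}\label{cov}
Assume {\rm({\bf H1})--({\bf H4})}.\\
(i) $T$ has a covariant E-H dilation if and only if {\rm({\bf H5})} holds. In that case it has a unital one.\\
(ii) For any covariant structure maps, the E-H equation is solved by a covariant E-H dilation, which is unital if $\pi$ is.\\
(iii) In the setting of \cite{GS2}, assume only {\bf A1}--{\bf A3} and {\rm({\bf H5})}; the latter follows from {\bf A6}. Then $T$ has a unital covariant E-H dilation $j_t:\M\to\M\ot\B(\Gamma_t)$ solving an E-H equation on $\A_\infty\cap h_\infty$. The maps $\ip{e(f)}{j_t(\cdot)e(f')}$ preserve the smooth elements of $\M$.
\end{thm}
\begin{proof}
We first show that a frame with $Ru_g=u_gR$ is complete. Let $q$ be the spectral projection of $u(f_m)u(f_m)^*$ for $[\eps,\infty)$, with $\eps>0$. Its range lies in $\Dom\cL_2$, so $Rq$ is bounded by the closed graph theorem and \eqref{diss}. The bounded operators $P_t$ and $R(\kappa+1-\cL_2)^{-1}$ commute with $u(G)$, hence with $q$. So for $\xi\in qh$,
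\[ r_n(t,\xi)\le e^{\kappa t}\,\frac{t^n\|Rq\|^{2n}}{n!}\,\|\xi\|^2\longrightarrow0 .\]
Such vectors are total by ({\bf H4}). Lemma \ref{chaos}(iii) now gives completeness.

For such a frame $W_t$ commutes with $u_g$. Hence $u_g\cE_tu_g^*=\cE_t$, and the dilation of Lemma \ref{suf} is covariant. Also $E\in\M^G\ot\B(k)$, where $\M^G$ is the fixed point algebra. If $\pi'$ is covariant, the Dyson series shows that the dilation of Lemma \ref{gauge} is covariant too. The proof of Theorem \ref{qsde} therefore gives (ii).

For (i), assume ({\bf H5}) and put $\delta(x)\xi=\Sigma(x\ot\xi)$, with $k=\ell^2\oplus\ell^2$ and $\Sigma$ mapping into the first summand. This yields a frame commuting with $u$. The isometry $w$ in the proof of Theorem \ref{main} can be chosen in $\M^G\ot\B(k)$, and the resulting unital dilation is covariant. Conversely, for a covariant dilation the map $\delta'$ in \eqref{first} is covariant. Then $\Sigma(x\ot\xi)=\delta'(x)\xi$ verifies ({\bf H5}).

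For (iii), use Lemma \ref{compare} and apply (ii) to $\delta$ and $\pi(x)=\Sigma\pi_0(x)\Sigma^*+w(x\ot1)w^*$. The last assertion holds because those maps are bounded and commute with $\alpha$.
\end{proof}

\begin{rem}
The hypotheses removed are restrictive. Assumption {\bf A7} makes $\M^G$ norm separable, hence finite dimensional, and {\bf A7}$'$ makes it a type I factor. Here $\M^G$ is arbitrary. Assumption {\bf A6} fails whenever $\tau$ is finite and $G$ is noncompact, since $u$ then has a fixed vector and $u\ot\lambda$ has none. By contrast, ({\bf H5}) holds for the heat semigroup along any trace-preserving action of $\mathbb R^n$, with $\Sigma$ given by the gradient. When ({\bf H5}) fails, a dilation that is not covariant in the above sense may still exist. We do not decide whether {\bf A1}--{\bf A3} alone always provide one.
\end{rem}

\section{Applications and examples}
In this section $\varphi$ is an invariant trace, $\kappa=0$, and $\cL_2=-\frac12\Delta$ with $\Delta\ge0$ self-adjoint. For a frame $R$ and $\mu>0$, put
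\[ Q_\mu(Y)=\int_0^\infty e^{-\mu t}(RP_t)^*Y(RP_t)\,dt,\qquad Y\in\B(h).\]

\subsection{Commutative examples}
Let $X$ consist of $N$ half-lines joined at their origins, with Lebesgue measure, and let $\M=L^\infty(X)$. Let $\partial$ be the outward derivative on the $H^1$ functions that are continuous at the vertex, and put $\Delta=\partial^*\partial$. Then $T_t=e^{-t\Delta/2}$ is the symmetric conservative semigroup of Walsh's Brownian motion.

Write $h=L^2(\mathbb R_+)\ot\mathbb C^N$. The operator $\Delta$ is the Neumann Laplacian along $(1,\dots,1)$ and the Dirichlet Laplacian on the orthogonal complement. For $\Delta_1=\partial\partial^*$ the two boundary conditions are exchanged.

Let $\A_0$ consist of the compactly supported continuous functions that are smooth on each closed ray and satisfy $\sum_if_i'(0)=0$. It satisfies ({\bf H2}), with $\gamma(f,g)=\overline{f'}g'$. The maps $\delta(f)=f'$ and $\pi={\rm id}$ are structure maps.

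\begin{thm}\label{walsh}
For $N\ge3$ this semigroup has no E-H dilation, whatever the noise space.
\end{thm}
\begin{proof}
Suppose it has one, and let $R$ be a complete frame. By Lemma \ref{delta}, $R$ is given by functions $\delta(f)\in L^\infty(X,k)$ with $\ip{\delta(f)}{\delta(g)}=\overline{f'}g'$ almost everywhere. Cover the open rays by countably many sets $\{g'\ne0\}$, and on each put $\sigma=\delta(g)/g'$. Expanding $\|\delta(f)-f'\sigma\|^2$ shows that $\sigma$ is a well defined unit vector field with $\delta(f)=f'\sigma$. Thus $R=\sigma\partial$.

Let $Y\ge0$ be of trace class. The components of $\sigma$ satisfy $\sum|\sigma_i|^2=1$, so $\Tr(\sigma^*Y\sigma)=\Tr Y$. Also
\[\int_0^\infty e^{-t}(\partial P_t)(\partial P_t)^*dt=1-(1+\Delta_1)^{-1}.\]
Therefore
\begin{equation}\label{tr}
\Tr Y-\Tr Q_1(Y)=\Tr\big(\sigma^*Y\sigma\,(1+\Delta_1)^{-1}\big).
\end{equation}
The Green functions on the half-line are $\frac12(e^{-|x-y|}\pm e^{-x-y})$. Hence the kernels of $(1+\Delta)^{-1}$ and $(1+\Delta_1)^{-1}$ have the diagonal values $g_+$ and $g_-$ respectively, where
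\[ g_\pm(x)=\tfrac12\big(1\pm\nu e^{-2|x|}\big),\qquad \nu=\tfrac2N-1<0 .\]

Choose a nonzero $a\ge0$ in $L^1\cap L^\infty$, and put
\[ Y_0=\int_0^\infty e^{-t}P_taP_t\,dt,\qquad Y_n=Q_1^n(Y_0),\qquad b=\int_0^\infty e^{-t}T_t(a)\,dt .\]
Then $\Tr Y_0=\int ag_+<\infty$. Here $\M'=\M$ and $S_t=T_t$, so the Laplace transform of \eqref{ext} reads $\sum_nY_n=b$. Since $b$ is a multiplication operator, $\sigma^*b\sigma=b$. Summing \eqref{tr} over $Y=Y_n$ gives $\int bg_-\le\int ag_+$. As $\int b=\int a$, this says that
\[0\le\nu\int_X(a+b)e^{-2|x|}\,dx ,\]
which contradicts $\nu<0$.
\end{proof}

Tsirelson \cite{Ts} proved that this process cannot be realized in a Brownian filtration. His theorem does not require a cocycle. Theorem \ref{walsh} does, but it allows arbitrary noncommuting noise, including gauge terms.

\begin{rem}
Completeness depends on the frame, even for analytic coefficients. On the circle let $\Delta=-d^2/d\theta^2$, let $\A_0$ be the trigonometric polynomials, and let $\pi={\rm id}$. The choice $\delta(f)=f'$ gives a complete frame. The choice $\delta(f)=e^{i\theta}f'$ gives $Re^{in\theta}=ine^{i(n+1)\theta}$. Then $\|W_te^{i\theta}\|^2$ is the probability that a pure birth process with rates $n^2$, started at $1$, has not exploded by time $t$. This is less than $1$, so no dilation solves the E-H equation with these structure maps.

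The second frame is covariant for a nontrivial character of the circle acting on $k=\mathbb C$. It is of the form allowed in \cite[Theorem 4.1]{GS2}, so the conservativity statement \cite[Lemma 4.2]{GS2} needs a restriction on the coefficient chosen. That lemma is not used here.
\end{rem}

\subsection{Noncommutative examples}
By Theorem \ref{qsde}, conservativity tests for minimal semigroups become existence theorems for flows. The following test is a special case of the one in \cite{CF}.

\begin{prop}\label{boch}
Suppose a frame $R$ maps $\Dom\Delta$ into $\Dom(\Delta^{1/2}\ot1)$ and, for some $\beta\ge0$,
\[\|\Delta^{1/2}R\xi\|^2\le\|\Delta\xi\|^2+\beta\ip{\xi}{(1+\Delta)\xi}.\]
Then $R$ is complete, and $T$ has a unital E-H dilation.
\end{prop}
\begin{proof}
Put $C=1+\Delta$ and $\mu=\beta+1$. The hypothesis and \eqref{diss} give $\|C^{1/2}R\xi\|^2\le\ip{(\Delta+\beta)\xi}{C\xi}$. So if $0\le Y\le\mu C$ as forms, then
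\[ Q_\mu(Y)\le\mu C(\Delta+\beta)(\Delta+\mu)^{-1}\le\mu C-1 .\]
By induction, $\sum_nQ_\mu^n(1)\le\mu C$. For $\xi\in\Dom\Delta$ it follows that
\[\int_0^\infty e^{-\mu t}r_n(t,\xi)\,dt=\mu^{-1}\ip{\xi}{Q_\mu^n(1)\xi}\longrightarrow0 .\]
By Lemma \ref{chaos}(iii), $\|W_t\xi\|=\|\xi\|$ for almost all $t$. Since $\|W_t\xi\|$ is nonincreasing, this holds for all $t$.
\end{proof}

Let $\M$, with a faithful normal tracial state $\tau$, be generated by self-adjoint elements $x_1,\dots,x_d$ satisfying no algebraic relation. Let $\A_0$ be the algebra of polynomials in them. The free difference quotients are given on monomials by $\partial_ip=\sum_{p=ax_ib}a\ot b$. Suppose that the conjugate variables \cite{Vo} are polynomials, that is, there are $z_i\in\A_0$ with $\tau(z_ip)=(\tau\ot\tau)(\partial_ip)$ for all $p$. Free semicircular families have this property, as do the free Gibbs laws of small polynomial perturbations of the quadratic potential \cite{GM}.

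The derivation $\partial=(\partial_i)$ is then closable \cite{Vo}. With $\Delta=\partial^*\bar\partial$, the free Langevin semigroup $T_t=e^{-t\Delta/2}$ is a symmetric conservative q.d.s.\ \cite{CiS}. On monomials,
\begin{equation}\label{free}
\Delta p=\sum_i\sum_{p=ax_ib}az_ib-2\sum_i\sum_{p=ax_ibx_ic}\tau(b)\,ac .
\end{equation}
Put $k=h\ot\mathbb C^d$ and
\[\delta(p)=\sum_i\sum_{p=ax_ib}b\ot(\Lambda a\ot e_i),\qquad\pi(x)=1\ot(x\ot1).\]

\begin{thm}
The free Langevin semigroup has a unital E-H dilation solving the E-H equation with the structure maps $(\delta,\pi)$.
\end{thm}
\begin{proof}
Give $\A_0$ the weighted $\ell^1$ norm in which a monomial of degree $m$ has norm $r^m$, where $r=2\max\|x_i\|$. By \eqref{free}, $\Delta$ multiplies the norm of such a monomial by at most a constant times $m$, and it raises degrees by a bounded amount. Hence $\|\Delta^np\|_2\le C_p^nn!$ for $n\geq1$. By Nelson's theorem on analytic vectors \cite{Nel}, $\A_0$ is a core. So ({\bf H2}) holds.

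The Leibniz rule for $\delta$ is immediate. By \eqref{free}, both $\gamma(p,q)$ and $\delta(p)^*\delta(q)$ equal the sum of $\tau(a^*a')b^*b'$ over all $i$ and all decompositions $p=ax_ib$, $q=a'x_ib'$. Thus $(\delta,\pi)$ are structure maps, and $R$ is $\partial$ with its two legs exchanged.

Applying $\partial_j$ to \eqref{free} gives the commutation relation used by Dabrowski \cite{Dab},
\[\partial_j\Delta p=(\Delta\ot1+1\ot\Delta)\partial_jp+\sum_i\partial_ip\,\#\,\partial_jz_i ,\]
where $(a\ot b)\#(a'\ot b')=aa'\ot b'b$. The last term is a bounded operator on $(h\ot h)^d$ applied to $\partial p$; let $\beta$ be its norm. Pairing with $\partial p$ and discarding the positive term $\Delta\ot1$ gives
\[\ip{\partial p}{(1\ot\Delta)\partial p}\le\|\Delta p\|_2^2+\beta\ip{p}{\Delta p}.\]
This extends from the core to $\Dom\Delta$. Proposition \ref{boch} and Theorem \ref{qsde} now apply.
\end{proof}

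\end{document}
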